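\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}.\quad}

\title{A Short Proof of the Lower Bound\\ for Monitoring Election Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ voters arrive one by one at $k$ sites, and that a center must always be ready to name an $\eps$-approximate Plurality winner.
Filtser and Talmon showed that randomized protocols for this task need $\Omega((\eps^{-1}\sqrt{k}+k)\log n/\log k)$ words of communication, already for two candidates.
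Their proof treats small and large $k$ separately, and for small $k$ it relies on a lower bound for distributed counting.
We give a short, self-contained proof which uses one input distribution for all $k$ and whose main step is the law of total variance.
It yields the stronger bound $\Omega(k\log n/\log(1+\eps\sqrt{k}))$, which is tight for two candidates.
\end{abstract}

\section{Introduction}

Consider a referendum held at many polling stations, with a headquarters that wishes to know throughout the day which side is ahead.
Reporting every ballot is expensive, so the headquarters might accept an answer which is wrong only when the race is close.
How many messages does this still take?

Filtser and Talmon~\cite{FT} formalized this question as the \textsc{Plurality-winner-tracking} problem, with $k$ sites, $n$ voters, and an approximation parameter $\eps$.
They designed protocols for Plurality and for many other voting rules.
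The subject of this paper is the lower bound that they single out as their main result~\cite[Theorem~10]{FT}:
every randomized protocol uses
\begin{equation}\label{eq:FT}
  \Omega\left(\left(\eps^{-1}\sqrt{k}+k\right)\frac{\log n}{\log k}\right)
\end{equation}
words, even if there are only two candidates.

The known proof has several layers.
For $k<\eps^{-2}$, a winner-tracking protocol is converted into a counting protocol, by letting the center simulate an extra site and feed it votes in response to the declared winner.
One then invokes the counting lower bound of Huang et al.~\cite{HYZ}.
That bound is reduced to a one-shot problem on $k$ bits, which in turn is reduced to a lower bound for sampling.
For $k\ge\eps^{-2}$, a separate argument with a different stream is used.

We replace all of this by one direct argument.
Half of the sites only see votes for a candidate $a$, and the other half only see votes for a candidate $b$.
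In each round every site gets the same number of votes, so every round ends in a tie.
The only randomness is in the timing: each site gets its votes either before or after a query.
A site which does not communicate during the round reveals nothing about its timing, and so it keeps its full share of the variance of the margin.
A correct answer, however, is correlated with the margin.
Comparing these two facts shows that $\Omega(k)$ sites communicate in each round, and it remains only to count the rounds.

The proof uses no reductions and no earlier lower bounds.
Its stream is independent of the protocol's answers.
It also improves~\eqref{eq:FT} to a bound that is tight for two candidates.

\subsection{Related Work}

\mypara{Continuous distributed monitoring}
The closest work besides~\cite{FT} is that of Huang et al.~\cite{HYZ}, who showed that \textsc{Count-tracking} (approximating the number of items so far) has randomized complexity $\Theta(\eps^{-1}\sqrt{k}\log n)$ for $k<\eps^{-2}$.
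From them we take the idea of repeatedly delivering batches to a random set of sites and charging $\Omega(k)$ messages each time.
The observation that a site which has not been contacted must decide on its own whether to speak is used in both~\cite{HYZ} and~\cite{FT}.
For large $k$, a lower bound of $\Omega(k\log n/\log k)$ for counting appears in~\cite{FT} and in the work of Jayaram et al.~\cite{JSTW}.
Tirthapura and Woodruff~\cite{TW} proved the tight bound $\Theta(k\log(n/s)/\log(1+k/s))$ for maintaining a sample of size $s$, also by means of geometrically growing rounds.
Rounds which cost $O(k)$ messages and multiply the count by about $1+\eps\sqrt{k}$ appear, on the algorithmic side, in the counting protocol of Cohen et al.~\cite{CSS}.

\mypara{Boolean functions}
O'Donnell and Servedio~\cite{OS} bounded the correlation between the output of a decision tree and the sum of its input bits by the square root of the number of queries.
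The calculation in Lemma~\ref{lem:upper} is their inequality, with a partition into subcubes in place of a tree (see~\cite{KS} for such partitions under product measures).
We claim no novelty for this inequality, nor for the standard fourth moment estimate~\cite{Berger} in Lemma~\ref{lem:binomial}, and we prove both.
Our contribution is a stream on which the communicating sites define such a partition, and whose density can be tuned to cover all values of $k$ at once.

\section{Preliminaries}

\subsection{Elections and Approximate Winners}

There are two candidates, $a$ and $b$, and each voter votes for one of them.
Under Plurality, the winners are the candidates with the most votes.

\begin{definition}[$\eps$-winner~\cite{FT}]
A candidate is an \emph{$\eps$-winner} of an election with $N$ voters if some set of at most $\eps N$ additional voters makes him a winner.
\end{definition}

Suppose that one candidate has $L$ votes and the other has $L+\Delta$ votes.
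The first can be an $\eps$-winner only if $\Delta\le\eps(2L+\Delta)$.
Thus, setting $\gamma=2\eps/(1-\eps)$,
\begin{equation}\label{eq:unique}
  \text{if } \Delta>\gamma L, \text{ then the leader is the only $\eps$-winner.}
\end{equation}

\subsection{The Model of Computation}

We use the model of~\cite{FT,HYZ}.
Each voter arrives at one of $k$ sites, and each message travels between the center and one site.
There are no clocks and there is no spontaneous communication: a party may send messages only in response to a vote or a message that it has just received.
The exchange triggered by a vote ends before the next vote arrives.
The parties may use private or shared coins.
Once the coins are fixed, the actions of each party are determined by the sequence of votes and messages that it has seen.

The center always holds a declared candidate, and a query simply reads this candidate.
A protocol solves \textsc{Plurality-winner-tracking} if, for every fixed stream and every fixed time, the declared candidate is an $\eps$-winner with probability at least $2/3$.
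We bound the expected number of messages, whatever their length; each message costs at least one word.

Throughout, $\eps\le\eps_0$ for an arbitrary fixed $\eps_0<1$ (the proof in~\cite{FT} takes $\eps<1/3$).
Hidden constants depend only on $\eps_0$; in particular, $\gamma=O(\eps)$.

\subsection{A Useful Estimate from Probability Theory}

\begin{lemma}\label{lem:binomial}
Let $U$ and $V$ be independent binomial variables, each with $h$ trials and success probability $0<p\le1/2$.
Set $\nu=hp$ and $\mu=\min\{\nu,\sqrt{\nu}\}$.
Then
\[
  \E|U-V|\ge\mu/2
  \qquad\text{and}\qquad
  \E\min\{U,V\}\le\mu\sqrt{\nu}~.
\]
\end{lemma}

\begin{proof}
The difference $S=U-V$ is a sum of $h$ independent symmetric variables with values in $\{-1,0,1\}$.
Its variance is $\sigma^2=2\nu(1-p)\ge\nu$, and expanding the fourth power gives $\E S^4\le\sigma^2+3\sigma^4$.
By H\"older's inequality, $\sigma^2\le(\E|S|)^{2/3}(\E S^4)^{1/3}$, and so
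\[
  \E|S|\ge\frac{\sigma^2}{\sqrt{1+3\sigma^2}}\ge\frac{\min\{\sigma^2,\sigma\}}{2}\ge\frac{\mu}{2}~.
\]
Next, $\min\{U,V\}$ is at most $U$ and at most $UV$.
Hence its mean is at most $\min\{\nu,\nu^2\}\le\mu\sqrt{\nu}$.
\end{proof}

\section{The Lower Bound}

We prove the following theorem.
Its proof is given after Lemmas~\ref{lem:upper} and~\ref{lem:lower}, which analyze a single round.

\begin{theorem}\label{thm:main}
Let $n\ge k\ge2$.
For every randomized protocol for \textsc{Plurality-winner-tracking} with two candidates, there is a stream of $n$ voters on which the expected number of messages is
\[
  \Omega\left(k\cdot\frac{\log(1+\eps n/\sqrt{k})}{\log(1+\eps\sqrt{k})}\right).
\]
In particular, for $n\ge k/\eps^2$ it is
\begin{equation}\label{eq:main}
  \Omega\left(\frac{k\log n}{\log(1+\eps\sqrt{k})}\right),
  \qquad\text{and therefore}\qquad
  \Omega\left(\frac{\sqrt{k}}{\eps}\log n+\frac{k\log n}{\log k}\right).
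\end{equation}
\end{theorem}

The last expression implies~\eqref{eq:FT}, as well as the two separate bounds from which~\eqref{eq:FT} is derived~\cite[Lemmas~4 and~5]{FT}.
As in the earlier work, these simplified forms require $n$ to be large, since forwarding every vote takes only $n$ messages.

\subsection{A Single Round}

Set
\[
  h=\lfloor k/2\rfloor,\qquad
  \nu=\min\left\{\frac h2,\ \frac{1}{(32\gamma)^2}\right\},\qquad
  p=\frac{\nu}{h},\qquad
  \mu=\min\{\nu,\sqrt{\nu}\}~.
\]
Notice that $p\le1/2$ and $\nu=\Omega(1)$.
Sites $1,\dots,h$ will receive only votes for $a$, and sites $h+1,\dots,2h$ only votes for $b$.
If $k$ is odd, then the last site is not used.

Suppose that each of the $2h$ sites has received $M$ votes so far.
In a \emph{round with batch size $B$}, each of them receives a batch of $B$ consecutive votes, as follows.
We draw independent bits $z_1,\dots,z_{2h}$, each equal to $1$ with probability $p$, independently of the earlier rounds and of the protocol's coins.
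Then:
\begin{enumerate}
  \item The sites $j$ with $z_j=1$ receive their batches, in increasing order of $j$.
  \item We query the center, and set $f=1$ if it declares $a$ and $f=-1$ if it declares $b$.
  \item The sites $j$ with $z_j=0$ receive their batches, in increasing order of $j$.
\end{enumerate}
Let $U=z_1+\dots+z_h$, $V=z_{h+1}+\dots+z_{2h}$, and $S=U-V$.
At the time of the query, $a$ has $hM+BU$ votes and $b$ has $hM+BV$ votes.
Let $T\subseteq\{1,\dots,2h\}$ be the set of sites that send or receive a message at any point of the round, \emph{before or after} the query.
The round costs at least $|T|$ messages.

The first lemma says that if few sites communicate, then the answer is only weakly correlated with the margin.

\begin{lemma}\label{lem:upper}
$\E[fS]\le\sqrt{p\cdot\E|T|}$.
\end{lemma}

\begin{proof}
Fix the coins and the earlier rounds, so that $f$ and $T$ are functions of $z$.
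By concavity of the square root, it suffices to prove the inequality under this conditioning.

We claim that if $j\notin T(z)$, then flipping $z_j$ changes neither $T$ nor $f$.
Indeed, site $j$ receives no message in the round, and it sends none while processing its batch.
Deleting this batch therefore changes nothing for the other parties.
Now reinsert the batch at its position on the other side of the query.
Site $j$ is still in the state in which it began the round, and it sees the same $B$ votes, so it is silent again.
Thus the same messages are sent, each on the same side of the query as before, and the claim follows.

Flipping bits one at a time, we see that $T$ and $f$ are constant on the subcube
\[
  Q(z)=\{z' : z'_j=z_j\text{ for all } j\in T(z)\}~.
\]
In particular, $Q(z')=Q(z)$ for every $z'\in Q(z)$, so these subcubes partition $\{0,1\}^{2h}$.
Conditioned on $Q=Q(z)$, the bits in $T$ are fixed, while the others remain independent with their original distribution.
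Hence $\Var(S\mid Q)=p(1-p)(2h-|T|)$.
Since $\Var(S)=p(1-p)\cdot2h$, the law of total variance gives
\[
  \Var\big(\E[S\mid Q]\big)=p(1-p)\cdot\E|T|~.
\]
Finally, $f=\pm1$ is determined by $Q$, and $\E S=0$.
By the Cauchy--Schwarz inequality,
\[
  \E[fS]=\E\big[f\cdot\E[S\mid Q]\big]\le\sqrt{\Var\big(\E[S\mid Q]\big)}\le\sqrt{p\cdot\E|T|}~.\qedhere
\]
\end{proof}

The second lemma says that if the batches are large enough, then a correct answer is strongly correlated with the margin.

\begin{lemma}\label{lem:lower}
If $B\ge32\gamma hM/\mu$, then $\E[fS]\ge\mu/12$.
\end{lemma}

\begin{proof}
Set $\theta=\gamma\,(hM/B+\min\{U,V\})$.
Fix the stream, and take expectations over the coins only.
If $|S|>\theta$, then by~\eqref{eq:unique} the leader is the only $\eps$-winner; thus $f$ is the sign of $S$ with probability at least $2/3$, and the expectation of $fS$ is at least $|S|/3$.
If $|S|\le\theta$, then $fS\ge-|S|\ge(|S|-4\theta)/3$.
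In both cases the expectation is at least $(|S|-4\theta)/3$.

Now average over the stream.
By Lemma~\ref{lem:binomial} and the choices of $B$ and $\nu$, we have $\E|S|\ge\mu/2$ and $\E\theta\le\mu/32+\gamma\mu\sqrt{\nu}\le\mu/16$.
Therefore $\E[fS]\ge(\mu/2-\mu/4)/3=\mu/12$.
\end{proof}

\subsection{Counting the Rounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the expected cost of a round with $B\ge32\gamma hM/\mu$ is at least
\[
  \E|T|\ge\frac{\mu^2}{144p}=\frac{h\cdot\min\{\nu,1\}}{144}=\Omega(k)~.
\]

Write $x=\eps\sqrt{k}$.
Since $\mu=\Omega(\sqrt{\nu})$ and $1/\sqrt{\nu}=\max\{\sqrt{2/h},\,32\gamma\}$, we have $32\gamma h/\mu=O(x+x^2)$.
By the binomial theorem, there is thus a constant integer $C\ge2$ for which $\rho=(1+x)^C-1$ is at least $32\gamma h/\mu$.
Starting from $M=0$, we run rounds with $B=\lfloor\rho M\rfloor+1$ for as long as the total number of voters stays at most $n$.
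Each round replaces $M$ by at most $(1+\rho)M+1$, so after $r$ rounds the number of voters is at most
\[
  k\cdot\frac{(1+\rho)^r-1}{\rho}\le k\cdot\frac{(1+x)^{Cr}-1}{x}~.
\]
This is at most $n$ whenever $r\le t$, where $t=\log(1+xn/k)/(C\log(1+x))$.
Also, the first round uses only $2h\le n$ voters.
Hence there are at least $\max\{1,\lfloor t\rfloor\}\ge t/2$ rounds, and their total expected cost is $\Omega(kt)$.
Some fixed stream attains this expectation, and we pad it arbitrarily to $n$ voters.
As $xn/k=\eps n/\sqrt{k}$, this proves the first bound.

If $n\ge k/\eps^2$, then $\eps n/\sqrt{k}\ge\sqrt{n}$.
Moreover, $\log(1+\eps\sqrt{k})$ is both $O(\eps\sqrt{k})$ and $O(\log k)$.
This gives~\eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:count}
Theorem~\ref{thm:main} also holds for \textsc{Count-tracking} with relative error $\eps$ and success probability $0.9$.
To see this, run one counter for each candidate and declare the candidate with the larger estimate.
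With probability at least $0.8$ both estimates are accurate, and then the declared candidate trails by at most an $\eps$-fraction of the voters.
We thus recover the lower bound of~\cite[Theorem~2.4]{HYZ} and the bound $\Omega(k\log n/\log k)$ of~\cite{FT}.
\end{remark}

\section{Discussion and Outlook}

We end with some comments, none of which is needed for the proof above.

\subsection{Tightness}

For two candidates and $n\ge k/\eps^2$, known protocols match the first bound in~\eqref{eq:main}.
If $k\le\eps^{-2}$, then \textsc{Count-tracking} can be solved with $O(\eps^{-1}\sqrt{k}\log n)$ messages~\cite[Theorem~2.1]{HYZ}, and we use two counters as in Remark~\ref{rem:count}.
If $k>\eps^{-2}$, then we declare the majority of a uniform sample of $s=\lceil3\eps^{-2}\rceil$ voters, which by Chebyshev's inequality is an $\eps$-winner with probability at least $2/3$.
Such a sample can be maintained with $O(k\log n/\log(1+k/s))$ expected messages~\cite[Theorem~2]{TW}.
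The message complexity is therefore $\Theta(k\log n/\log(1+\eps\sqrt{k}))$.

We note one discrepancy with the literature.
Jayaram et al.~\cite{JSTW} state an upper bound of $O(k\log n/\log k+\eps^{-2}\log n)$ for \textsc{Count-tracking}.
When $k$ is only slightly above $\eps^{-2}$, say $k=\eps^{-2}\log(1/\eps)$, this is below the lower bound of Remark~\ref{rem:count}.
Their general sampling bound, $O(k\log(n/s)/\log(1+k/s))$, does agree with ours at $s=\Theta(\eps^{-2})$.
In this range it does not simplify to the shorter expression, which we believe explains the difference.

\subsection{Other Rules and More Candidates}

The only property of Plurality that we used is~\eqref{eq:unique}.
With two candidates it also holds for Approval (on ballots approving one candidate), Borda, Cup, Copeland, Condorcet, Plurality with run-off, and Bucklin.
Theorem~\ref{thm:main} therefore applies to these rules too, in line with the reduction in~\cite{FT}.
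The protocols of~\cite{FT} for these rules have costs that grow with the number of candidates.
It would be interesting to see whether the variance argument can show that such growth is necessary for randomized protocols.

\end{document}
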